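# A short proof of the Lenz–Schröter theorems on simplicial ∗-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz and Schröter proved that simplicial ∗-modules are the mild $E\mathcal M$-simplicial sets, and that commutative ∗-algebras with an action of a finite group $G$ model $G$-globally coherently commutative monoids. We give simpler proofs of both theorems in full. The first follows from one lemma on supports, applied in each simplicial degree. For the second we construct an explicit positive fibrant replacement functor that preserves commutative monoids. This removes the need for any homotopy invariance of symmetric powers, and it gives a formula for replacing a commutative ∗-algebra by a parsummable simplicial set.

## 1. Statements and previous work

### Definitions

Let $\mathcal M$ be the monoid of injective self-maps of $\omega=\{1,2,\dots\}$. For a set $Z$, let $EZ$ be the simplicial set with $(EZ)_m=Z^{1+m}$. The $m$-simplices of an $E\mathcal M$-simplicial set carry an action of $M=\mathcal M^{1+m}$. We regard $M$ as the monoid of injective self-maps of
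$$\Omega=[m]\times\omega$$
that preserve each row $\{k\}\times\omega$.

Call a subset of $\Omega$ *ample* if it is infinite in every row, and *co-infinite* if its complement is ample. A family $A_1,\dots,A_n\subset\Omega$ is *separated* if its members are pairwise disjoint and their union is co-infinite.

Let $M_A\subset M$ be the submonoid fixing $A$ pointwise. An element of an $M$-set is *supported on $A$* if $M_A$ fixes it. Since $M_A$ is a product over the rows $A_k$ of $A$, this means "$k$-supported on $A_k$ for every $k$" in the language of [LS]. An $M$-set or $E\mathcal M$-simplicial set is *mild* if every element has a co-infinite support, and *tame* if every element has a finite support.

For arbitrary $M$-sets, and degreewise for $E\mathcal M$-simplicial sets, the *box product*
$$X_1\boxtimes\dots\boxtimes X_n\subset X_1\times\dots\times X_n$$
consists of the tuples that admit a separated family of supports. For $n=1$ it is the mild part $X^\mu$. We write $X^\tau$ for the finitely supported part.

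The injections operad has $\mathcal I(n)=E\operatorname{Inj}(n\times\omega,\omega)\subset(E\mathcal M)^n$. Its operadic product comes with the map
$$\Phi\colon\mathcal I(n)\times_{(E\mathcal M)^n}(X_1\times\dots\times X_n)\to X_1\times\dots\times X_n,\qquad[f;x]\mapsto(f_1x_1,\dots,f_nx_n).$$
One calls $X$ a *∗-module* if $\Phi$ is an isomorphism for the pair $(X,*)$.

**Theorem A** ([LS, Theorem 2]). *An $E\mathcal M$-simplicial set is a ∗-module if and only if it is mild. For mild $X_1,\dots,X_n$, the map $\Phi$ is an isomorphism onto $X_1\boxtimes\dots\boxtimes X_n$.*

Fix a finite group $G$. Let $\mathcal E\supset\mathcal E^\mu\supset\mathcal E^\tau$ be the categories of all, mild and tame $(E\mathcal M\times G)$-simplicial sets.

For a finite group $H$, a countable $H$-set is *complete* if every countable $H$-set embeds in it. A finite subgroup $H\subset\mathcal M$ is *universal* if $\omega$ is a complete $H$-set. For a homomorphism $\varphi\colon H\to G$, let $X^\varphi$ denote the fixed points of the graph of $\varphi$. A map $f$ in $\mathcal E$ is a ($G$-global) *weak equivalence* if $f^\varphi$ is a weak homotopy equivalence for all universal $H$ and all $\varphi$.

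Let $\operatorname{Inj}(A,\omega)^\mu$ be the set of injections with co-infinite image. For a finite group $H$, a homomorphism $\varphi\colon H\to G$ and a nonempty countable faithful $H$-set $A$, put
$$C(A,\varphi)=\big(E\operatorname{Inj}(A,\omega)^\mu\times G\big)/H,\qquad(f,g)h=(fh,g\varphi(h)).$$
Let $I$ be a set of representatives of the maps
$$C(A,\varphi)\times(\partial\Delta^n\hookrightarrow\Delta^n),\qquad n\ge0.$$

The second theorem compares ∗-modules with four model categories of Lenz [L1], recalled in [LS, §3]. All four have the weak equivalences above.

- $\mathcal E_{\rm gl}$ has generating cofibrations $(E\mathcal M\times G)/H\times(\partial\Delta^n\hookrightarrow\Delta^n)$, for $H$ universal and $\varphi\colon H\to G$.
- $\mathcal E_{\rm inj}$ has the injections as cofibrations.
- $\mathcal E^\tau$ has as generating cofibrations the maps in $I$ with $A$ finite.
- $\operatorname{CMon}(\mathcal E^\tau,\boxtimes)$, the category of *$G$-parsummable simplicial sets*, has its fibrations created in $\mathcal E^\tau$.

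**Theorem B** ([LS, Theorem 1], in its detailed form).

1. *$\mathcal E^\mu$ has a model structure with the $G$-global weak equivalences and generating cofibrations $I$.*
2. *The category $\operatorname{CMon}(\mathcal E^\mu)$ of commutative $G$-∗-algebras has a model structure with weak equivalences and fibrations created in $\mathcal E^\mu$.*
3. *Both structures are combinatorial, simplicial and proper, and filtered colimits in them are homotopical.*
4. *The functor $(-)^\mu\colon\mathcal E_{\rm gl}\to\mathcal E^\mu$ and the inclusions*
$$\mathcal E^\mu\to\mathcal E_{\rm inj},\qquad\mathcal E^\tau\to\mathcal E^\mu,\qquad\operatorname{CMon}(\mathcal E^\tau)\to\operatorname{CMon}(\mathcal E^\mu)$$
*are left Quillen equivalences.*

### What is new

The only earlier proofs I know are those of [LS]. They extend the tame theory of Sagave–Schwede [SS] and Lenz [L1, L2].

For Theorem A, [LS] first shows, by a two-case construction, that co-infinite supports are closed under finite intersection. It then needs three propositions on supports and simplicial operators, two cancellation lemmas, and two lemmas on orbits in $\operatorname{Inj}(n\times\omega,\omega)$. Several of these rely on arguments in [SS, L1]. We prove the intersection property without cases and apply it *to the operadic product itself*. None of the seven further results is then needed.

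For Theorem B, [LS] verifies the pushout product, monoid and strong commutative monoid axioms in order to apply White's theorems [W]. This uses the $(G\times\Sigma_n)$-global homotopy theory of powers and free quotients, together with results of Barwick, Gorchinskiy–Guletskiĭ and Stephan. The comparison with tame objects rests on Lenz's Quillen equivalence between $\mathcal E^\tau$ and $\mathcal E_{\rm inj}$. We replace all of this by one explicit functor,
$$TX=(U^*\operatorname{Sing}|X|)^\mu,$$
where $U$ is an endomorphism of $\mathcal M$. The three axioms are neither used nor reproved, and Lenz's equivalence becomes a consequence.

The functor $T$ is modelled on Kro's symmetric monoidal positive fibrant replacement for orthogonal spectra [K], and on Schwede's use of symmetric algebras to turn faithful representations into complete universes [S]. Lemma 1(a,b), the associativity check, the homotopies in Lemma 4 and Step 1 of §5 follow the arguments of [SS, L1, L2, LS]. The filtration in Step 4 is the standard one; compare [W].

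### Background used

Besides standard facts about simplicial sets and categories, we use two general results.

**(R) Recognition** [Lu, A.2.6.12–14]. Let $\mathcal C$ be locally presentable and $I$ a set of maps. Let $W$ be the preimage of the weak homotopy equivalences under a functor $\mathcal C\to\mathrm{sSet}$ that preserves filtered colimits. Suppose that $W$ contains the maps with the right lifting property against $I$, and that $W$ is stable under pushout along pushouts of maps in $I$. Then $\mathcal C$ is a left proper combinatorial model category with weak equivalences $W$ and generating cofibrations $I$.

**(Q) Quillen's path object argument** [BM, §§2.5–2.6]. Let $\mathcal A$ be locally presentable, and let $\mathcal A\to\mathcal C$ be a right adjoint to a combinatorial model category that preserves filtered colimits. Define weak equivalences and fibrations in $\mathcal A$ through this functor. If $\mathcal A$ has a fibrant replacement functor and functorial path objects for fibrant objects, then these classes form a combinatorial model structure.

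From [L1] we use only the existence of the four model categories that occur in the statement of Theorem B(4).

## 2. Supports and the proof of Theorem A

Fix a simplicial degree $m$, with $M$ and $\Omega$ as above.

**Lemma 1.** *Let $x$ be an element of an $M$-set and let $f\in M$.*

*(a) The element $fx$ is supported on $\operatorname{im}f$.*

*(b) If $x$ is supported on a co-infinite set $A$, then $fx$ depends only on $f|_A$ and is supported on $f(A)$.*

*(c) If $x$ is supported on co-infinite sets $A$ and $B$, then it is supported on $A\cap B$.*

*Proof.* (a) If $g$ fixes $\operatorname{im}f$ pointwise, then $gf=f$.

(b) Both $A$ and $f(A)$ are co-infinite, so $f|_A$ extends to a bijection $\sigma\in M$. Then $fx=\sigma(\sigma^{-1}f)x=\sigma x$, which gives the first claim. If $g$ fixes $f(A)$ pointwise, then $gf|_A=f|_A$, which gives the second.

(c) Put $C=A\cap B$. For $f,g\in M_C$ we claim:
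$$f(A)\cap\operatorname{im}g=C\quad\Longrightarrow\quad fx=gx.$$
Indeed, the map that equals $f$ on $A$ and $g$ off $A$ is then injective. It agrees with $f$ on $A$ and with $g$ on $B$, so (b) proves the claim.

Now let $f\in M_C$ be arbitrary. Any two infinite sets contain disjoint infinite subsets. We may therefore choose disjoint ample sets $P\subset\Omega\setminus f(A)$ and $Q\subset\Omega\setminus A$. Take $p,q\in M_C$ with images $C\cup P$ and $C\cup Q$. The claim for the pairs $(f,p)$, $(p,q)$ and $(1,q)$ gives $fx=px=qx=x$. ∎

A *splitting pair* for a co-infinite set $A$ is a pair $u,v\in M_A$ with $\operatorname{im}u\cap\operatorname{im}v=A$. Such pairs exist, since $\Omega\setminus A$ splits into two ample sets. The images of $u$ and $v$ are co-infinite.

Put $\mathcal N(n)=E\operatorname{Inj}(n\times\omega,\omega)^\mu\subset\mathcal I(n)$. Its set $N_n$ of $m$-simplices consists of those $f\in M^n$ for which the family $(\operatorname{im}f_j)_j$ is separated. Write $\operatorname{im}f=\bigcup_j\operatorname{im}f_j$.

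**Proposition 2.** *For arbitrary $M$-sets $X_1,\dots,X_n$, the rule $[f;x]\mapsto fx$ is a bijection*
$$N_n\times_{M^n}(X_1\times\dots\times X_n)\longrightarrow X_1\boxtimes\dots\boxtimes X_n.$$

*Proof.* The map lands in the box product by Lemma 1(a).

For every separated family $(A_j)$ there is an $e\in N_n$ with $e_j\in M_{A_j}$ for all $j$. To construct it, split the complement of $\bigcup_jA_j$ into $n+1$ ample sets, and send $\Omega\setminus A_j$ into the $j$-th one. Call such an $e$ *adapted* to $(A_j)$. If each $x_j$ is supported on $A_j$, then $ex=x$. This proves surjectivity.

Suppose $fx=gy=z$. Choose $e$ adapted to $(\operatorname{im}f_j)$ and $e'$ adapted to $(\operatorname{im}g_j)$. Then $ef=f$ and $e'g=g$, so
$$[f;x]=[e;z],\qquad[g;y]=[e';z].$$
By Lemma 1(a,c), $z_j$ is supported on $C_j=\operatorname{im}f_j\cap\operatorname{im}g_j$. Choose splitting pairs $u_j,v_j$ for the $C_j$. Then
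$$[e;z]=[eu;z]=[ev;z].$$
Hence $[e;z]$, as an element of the $M$-set $N_n\times_{M^n}\prod_jX_j$, is supported on both co-infinite sets $\operatorname{im}(eu)$ and $\operatorname{im}(ev)$. By Lemma 1(c) it is supported on their intersection, which is $\bigcup_je_j(C_j)=\bigcup_jC_j$.

Since $\operatorname{im}e$ and $\operatorname{im}e'$ are co-infinite, there is a bijection $\sigma\in M$ with $\sigma e_j=e'_j$ for all $j$. It fixes each $C_j$ pointwise, because $e_j$ and $e'_j$ do. Thus $[e';z]=\sigma[e;z]=[e;z]$. ∎

Now let $m$ vary. The box product of $E\mathcal M$-simplicial sets is the image of the equivariant simplicial map
$$a\colon\mathcal N(n)\times X_1\times\dots\times X_n\to X_1\times\dots\times X_n,\qquad(f,x)\mapsto fx.\tag{1}$$
It is therefore an $E\mathcal M$-simplicial subset. It is mild, since a tuple is supported on the union of supports of its entries.

*Proof of Theorem A.* Let the $X_j$ be mild. The case $n=0$ is trivial, so assume $n\ge1$. Each simplex $x_j$ is fixed by some $u_j\in M$ with co-infinite image. So any class $[f;x]$ in the operadic product equals $[fu;x]$, and $fu\in N_n$. The first map in
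$$\mathcal N(n)\times_{(E\mathcal M)^n}\prod_jX_j\longrightarrow\mathcal I(n)\times_{(E\mathcal M)^n}\prod_jX_j\xrightarrow{\ \Phi\ }\prod_jX_j$$
is therefore surjective. By Proposition 2 the composite is an isomorphism onto the box product, and hence so is $\Phi$.

If $X$ is mild, then $X\boxtimes *=X\times *$, so $X$ is a ∗-module. Conversely, every simplex of a ∗-module has the form $f_1x$ with $(f_1,f_2)\in\mathcal I(2)$. It is supported on $\operatorname{im}f_1$, which misses the ample set $\operatorname{im}f_2$. ∎

### Formal consequences

*The mild part.* Equivariant maps preserve supports, so $(-)^\mu$ is right adjoint to $\mathcal E^\mu\subset\mathcal E$. In particular $\mathcal E^\mu$ is closed under colimits. Proposition 2 for $n=1$ gives
$$X^\mu\cong\mathcal N(1)\times_{E\mathcal M}X,\tag{2}$$
so $(-)^\mu$ also has a right adjoint, namely $\operatorname{maps}^{E\mathcal M}(\mathcal N(1),-)$.

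*Presentability.* Let $\kappa=(2^{\aleph_0})^+$. A mild object is the $\kappa$-filtered union of its subobjects of cardinality less than $\kappa$, which are mild and $\kappa$-presentable. So $\mathcal E^\mu$ is locally presentable. It has simplicial tensors $K\times X$ and cotensors $(X^K)^\mu$.

*The monoidal structure.* Suppose $x,y$ have separated supports $A,B$, and $(x,y),z$ have separated supports $D,C$. By Lemma 1(c), $x,y,z$ have the separated supports $A\cap D,\ B\cap D,\ C$. Thus $(X\boxtimes Y)\boxtimes Z\subset X\boxtimes Y\boxtimes Z$. The reverse inclusion is clear, and the other bracketing is treated in the same way.

The cartesian coherence isomorphisms therefore restrict to make $\boxtimes$ symmetric monoidal with unit $*$, both on mild $M$-sets and on $\mathcal E^\mu$. By Proposition 2, $\boxtimes$ preserves colimits in each variable.

## 3. Fixed points

Fixed points of finite groups commute with filtered colimits and with pushouts along injections. Consequently:

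**(W)** Weak equivalences in $\mathcal E$ are closed under filtered colimits and satisfy the gluing lemma for pushouts along injections.

For co-infinite $A\subset\omega$, let $X_A\subset X$ be the simplicial subset fixed by the discrete monoid $\mathcal M_A$, acting through vertices of $E\mathcal M$.

A *level* is a triple $(H,\varphi,A)$ in which $H\subset\mathcal M$ is universal, $\varphi\colon H\to G$ is a homomorphism, and $A\subset\omega$ is a nonempty, co-infinite, faithful $H$-subset. Put $X^\varphi_A=X^\varphi\cap X_A$.

Every triple indexing a map in $I$ is isomorphic to a level: identify $\omega$ with the disjoint union of $A$ and a complete $H$-set. Also, every pair $(H,\varphi)$ with $H$ universal extends to a level with $A$ complete, since $\omega\amalg\omega$ embeds equivariantly in $\omega$.

**Lemma 3.** *Let $X\in\mathcal E$ and let $A\subset\omega$ be co-infinite. An $m$-simplex lies in $X_A$ if and only if it is supported on $[m]\times A$. For every level there is a natural isomorphism*
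$$\operatorname{maps}(C(A,\varphi),X)\cong X^\varphi_A.$$

*Proof.* The "if" part is clear. Conversely, let $x\in X_A$ and take a splitting pair $u,v\in\mathcal M_A$. Then $x=ux=vx$, and Lemma 1(a,c) applies.

Let $\iota\colon A\to\omega$ be the inclusion. The isomorphism is evaluation at the vertex $[\iota,1]\in C(A,\varphi)^\varphi_A$. Its inverse sends $b\colon K\to X^\varphi_A$ to the map
$$C(A,\varphi)\times K\to X,\qquad([f|_A,g],k)\mapsto(f,g)\,b(k),\qquad f\in E\mathcal M.$$
Every simplex of $C(A,\varphi)$ has the displayed form. The formula is well defined by the first claim, Lemma 1(b), and the invariance of $b$ under the graph of $\varphi$. ∎

In particular $X_A\subset X^\mu$, and $X^\tau=\bigcup_{A\text{ finite}}X_A$. By Lemma 1(b), $X^\tau$ is a subobject of $X$. The functor $(-)^\tau$ is right adjoint to the inclusion of tame objects. The same holds for commutative monoids, since box products of tame objects are tame.

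All our homotopies come from the following observation.

**(H)** If $u\in\mathcal M$ commutes with $H$, the edge from $1$ to $u$ in $E\mathcal M$ gives an $(H\times G)$-equivariant homotopy from $\mathrm{id}_X$ to the action of $u$. In degree $m$ it acts through elements of $M$ that equal $1$ or $u$ on each row.

**Lemma 4.** *The following hold for arbitrary objects of $\mathcal E$.*

*(a) The inclusion $X_1\boxtimes\dots\boxtimes X_n\subset X_1\times\dots\times X_n$ is a weak equivalence. In particular, $X^\mu\subset X$ is a weak equivalence, and $\boxtimes$ preserves weak equivalences.*

*(b) For a level with $A$ complete, $X^\varphi_A\subset X^\varphi$ is a homotopy equivalence.*

*Proof.* In each case we deform the larger object into the smaller one by an $(H\times G)$-equivariant homotopy that preserves the smaller one.

(a) Given a universal $H$, choose an $H$-equivariant injection $(n+1)\times\omega\to\omega$, and let $u_1,\dots,u_n$ be its first $n$ components. Apply (H) in all factors at once, using $u_j$ in the $j$-th. In each row, a separated family $(A_j)$ is either unchanged or replaced by $(u_jA_j)$, so it stays separated. The homotopy thus preserves the box product by Lemma 1(b), and it ends there by Lemma 1(a).

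(b) Apply (H) to an equivariant injection $u\colon\omega\to A$. By Lemmas 1 and 3, the homotopy preserves $X_A$ and ends in it. ∎

Call $X\in\mathcal E$ *static* if, for every level, $X^\varphi_A$ is a Kan complex and $X^\varphi_A\subset X^\varphi$ is a weak homotopy equivalence.

**Lemma 5.** *If $X$ is static, then $X^\tau\subset X$ is a weak equivalence.*

*Proof.* The simplicial set $(X^\tau)^\varphi$ is the filtered union of the $X^\varphi_A$ over the levels $(H,\varphi,A)$ with $A$ finite. Each of these includes into $X^\varphi$ by a weak homotopy equivalence. ∎

## 4. The replacement functor

By Lemma 4(b), complete $H$-sets already see the whole homotopy type of $X^\varphi$. We now twist the action so that every level behaves like a complete one.

For a set $A$, let $UA$ be the set of **nonempty finite sets of nonempty words in the alphabet $A$**. This is a functor on sets and injections. There is a natural injection $\eta\colon A\to UA$, sending $a$ to the set containing only the one-letter word $a$. For injections $f$ and subsets $A,B\subset\omega$ we have
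$$U\emptyset=\emptyset,\qquad U(A\cap B)=UA\cap UB,\qquad\operatorname{im}Uf=U(\operatorname{im}f).\tag{3}$$
If $A$ is co-infinite in $\omega$, then $UA$ is co-infinite in $U\omega$, since it misses $\eta(\omega\setminus A)$.

*If $A$ is a nonempty countable faithful $H$-set, then $UA$ is complete.* To see this, choose a nonempty word $w$ that contains, for each $h\neq1$, a letter moved by $h$. Then $w$ has trivial stabilizer. For a subgroup $H'\subset H$ and $r\ge1$, the element $\{hw^r:h\in H'\}$ of $UA$ has stabilizer exactly $H'$. Different values of $r$ give different orbits, so every orbit type occurs infinitely often.

Fix a bijection $U\omega\cong\omega$. Then $U$ becomes an injective endomorphism of $\mathcal M$, and $\eta$ becomes an element of $\mathcal M$ with
$$U(f)\,\eta=\eta f\qquad\text{for all }f\in\mathcal M.$$
Let $U^*X$ be $X$ with the $E\mathcal M$-action pulled back along $EU$. Acting by $\eta$ is a natural map $X\to U^*X$ in $\mathcal E$.

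Let $SX=\operatorname{Sing}|X|$. Since $S$ preserves finite products, $SX$ is an object of $\mathcal E$ via the unit $E\mathcal M\to S(E\mathcal M)$. Define
$$TX=(U^*SX)^\mu.$$
For mild $X$, the composite $X\to SX\to U^*SX$ lands in $TX$.

**Proposition 6.** *For $X\in\mathcal E^\mu$, the map $X\to TX$ is a weak equivalence and $TX$ is static.*

*Proof.* Put $Y=SX$. Realization commutes with fixed points of finite groups, so $X\to Y$ is a weak equivalence. By Lemma 4(a), and since $(TX)_A=(U^*Y)_A$, it suffices to show that $Y\to U^*Y$ is a weak equivalence with static target.

Let $(H,\varphi,A)$ be a level, and define $\psi\colon U(H)\to G$ by $\psi(Uh)=\varphi(h)$. Both $U\omega$ and $UA$ are complete $H$-sets. So $(U(H),\psi,UA)$ is a level with $UA$ complete, and $(U^*Y)^\varphi=Y^\psi$.

As $H$ is universal, there is a $\theta\in\mathcal M$ with $\theta\,U(h)=h\theta$ for all $h\in H$. Then $\theta\eta$ commutes with $H$, and $\eta\theta$ commutes with $U(H)$. By (H), $\theta$ is a homotopy inverse of $\eta\colon Y^\varphi\to Y^\psi$. So $Y\to U^*Y$ is a weak equivalence.

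Next we claim that
$$(U^*Y)_A=Y_{UA}.$$
The inclusion $\supset$ holds because $U(\mathcal M_A)\subset\mathcal M_{UA}$. For the converse, take a splitting pair $u,v$ for $A$. By (3), $Uu,Uv$ is a splitting pair for $UA$. A simplex of $(U^*Y)_A$ is fixed by $Uu$ and $Uv$, so it lies in $Y_{UA}$ by Lemma 1(a,c).

The inclusion $(U^*Y)^\varphi_A\subset(U^*Y)^\varphi$ is thus $Y^\psi_{UA}\subset Y^\psi$, which is a homotopy equivalence by Lemma 4(b). Finally, $Y^\psi_{UA}$ is Kan: it is the singular complex of the subspace of $|X|$ fixed by $\mathcal M_{UA}$ and the graph of $\psi$. ∎

**Proposition 7.** *The functors $T$ and $((-)^K)^\mu$, for $K$ a simplicial set, lift to $\operatorname{CMon}(\mathcal E^\mu)$. So do the transformation $\mathrm{id}\to T$ and the transformations induced by maps of simplicial sets $K$.*

*Proof.* Let $F$ be one of the endofunctors $S$, $(-)^K$ and $U^*$ of $\mathcal E$. It preserves finite products and injections, so $F(X\boxtimes Y)\subset FX\times FY$. We claim that
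$$FX\boxtimes FY\subset F(X\boxtimes Y).\tag{4}$$
We use the description of the box product as the image of the map $a$ in (1).

For $F=S$ or $(-)^K$, the action on $FX$ is defined through the natural map $E\mathcal M\to F(E\mathcal M)$. Hence $a_{FX,FY}$ factors as
$$\mathcal N(2)\times FX\times FY\to F(\mathcal N(2)\times X\times Y)\xrightarrow{F(a_{X,Y})}F(X\times Y).$$
For $F=U^*$, the rule $(f_1,f_2)\mapsto(Uf_1,Uf_2)$ preserves $\mathcal N(2)$, by (3) and because $U$ preserves co-infinite sets. So $a_{FX,FY}$ factors through $a_{X,Y}$. This proves (4), which then also holds for the composite $F=U^*S$.

For a commutative monoid $R$ we obtain a multiplication
$$(FR)^\mu\boxtimes(FR)^\mu\subset F(R\boxtimes R)\to FR$$
and a unit $*=F(*)\to FR$. Both land in $(FR)^\mu$, as their sources are mild. The coherence isomorphisms of $\boxtimes$ are restrictions of the cartesian ones, so the commutative monoid axioms follow by applying $F$ to those of $R$ and restricting. The stated transformations are monoid maps, by naturality with respect to the unit, the multiplication and the two projections $R\boxtimes R\to R$. ∎

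Together with Lemma 5, this already compares the two homotopy theories, without using any model structure on either.

**Corollary 8.** *Every commutative $G$-∗-algebra $R$ is connected to a $G$-parsummable simplicial set by natural weak equivalences of commutative monoids*
$$R\longrightarrow TR\longleftarrow(U^*\operatorname{Sing}|R|)^\tau.$$

## 5. Proof of Theorem B

### Step 1. The model structure on ∗-modules

Apply (R) to the functor $X\mapsto\coprod_{H,\varphi}X^\varphi$ on $\mathcal E^\mu$. The maps in $I$ are injective, so the pushout condition follows from (W). By Lemma 3, a map $p$ has the right lifting property against $I$ exactly when every $p^\varphi_A$ is an acyclic Kan fibration. Such a $p$ is a weak equivalence, by Lemma 4(b) for complete $A$. We obtain a left proper combinatorial model structure. Filtered colimits are homotopical by (W).

Let $i$ be a cofibration and $k$ an injection of simplicial sets. The pushout product $i\,\square\,k$ is a cofibration, as is clear on generators. Moreover $(i\,\square\,k)^\varphi=i^\varphi\,\square\,k$, so it is acyclic if $i$ or $k$ is. Thus the structure is simplicial.

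Each $C(A,\varphi)$ is cofibrant, so $(-)^\varphi_A$ preserves limits, cotensors and fibrations. By Lemma 4(b), these functors for complete $A$ preserve and jointly detect weak equivalences. Right properness is therefore inherited from simplicial sets.

### Step 2. The fibrant objects are the static ones

Let $X$ be fibrant. Factor the weak equivalence $X\to TX$ as an acyclic cofibration $X\to Z$ followed by an acyclic fibration $Z\to TX$. The latter is a weak equivalence and induces acyclic Kan fibrations at all levels, so $Z$ is static by Proposition 6. As $X$ is fibrant, it is a retract of $Z$, and hence static.

Conversely, let $X\in\mathcal E^\mu$ be static, and choose a weak equivalence $X\to Y$ with $Y$ fibrant. Then $Y$ is static, so each $X^\varphi_A\to Y^\varphi_A$ is a weak equivalence of Kan complexes. Form the mapping path object
$$Z=X\times_Y(Y^{\Delta^1})^\mu$$
in $\mathcal E^\mu$. At each level, the endpoint map $Z\to Y$ is the mapping path fibration of $X^\varphi_A\to Y^\varphi_A$, hence an acyclic Kan fibration. So $Z\to Y$ is an acyclic fibration and $Z$ is fibrant. Its retract $X$ is fibrant too.

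### Step 3. The model structure on algebras

Since $\boxtimes$ preserves colimits in each variable, the free commutative monoid on $X$ is
$$\mathbb PX=\coprod_{k\ge0}X^{\boxtimes k}/\Sigma_k,$$
and this monad preserves filtered colimits. So $\operatorname{CMon}(\mathcal E^\mu)$ is locally presentable, with limits and filtered colimits created in $\mathcal E^\mu$.

By Propositions 6 and 7 and Step 2, $T$ is a fibrant replacement functor on $\operatorname{CMon}(\mathcal E^\mu)$. By Proposition 7 and Step 1, $(R^{\Delta^1})^\mu$ is a functorial path object for fibrant $R$. Hence (Q) gives the required combinatorial model structure.

Right properness and the homotopy invariance of filtered colimits are inherited from $\mathcal E^\mu$. The lifted cotensors define the simplicial enrichment. They are accessible and preserve limits, so they have left adjoints, which provide the tensors. The simplicial model category axiom, in its cotensor form, is inherited from $\mathcal E^\mu$.

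### Step 4. Left properness for algebras

Let $K\to L$ be a map in $I$, and let $\mathbb PK\to R$ be a map of commutative monoids. The pushout $R[L]=R\amalg_{\mathbb PK}\mathbb PL$ is the relative box product $R\boxtimes_{\mathbb PK}\mathbb PL$, so it is computed degreewise.

In degree $m$, the form of the maps in $I$ gives an equivariant decomposition $L_m=K_m\amalg D$. Thus $\mathbb PL_m=\mathbb PK_m\boxtimes\mathbb PD$, and
$$R[L]_m=\coprod_{k\ge0}R_m\boxtimes(D^{\boxtimes k}/\Sigma_k).$$
Let $R^{(k)}\subset R[L]$ be the image of $\coprod_{l\le k}R\boxtimes(L^{\boxtimes l}/\Sigma_l)$. In degree $m$ it consists of the summands of index at most $k$. In particular $R^{(0)}=R$.

For $k\ge1$, let $Q_k\subset L^{\boxtimes k}$ consist of the tuples with at least one entry in $K$. There is a square, natural in $R$,
$$\begin{array}{ccc}
R\boxtimes(Q_k/\Sigma_k)&\longrightarrow&R\boxtimes(L^{\boxtimes k}/\Sigma_k)\\
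\downarrow&&\downarrow\\
R^{(k-1)}&\longrightarrow&R^{(k)}.
\end{array}$$
In degree $m$, both horizontal maps adjoin the same disjoint summand $R_m\boxtimes(D^{\boxtimes k}/\Sigma_k)$. So the square is a pushout along an injection.

Let $R\to R'$ be a weak equivalence. By Lemma 4(a), (W) and induction on $k$, each $R^{(k)}\to R'^{(k)}$ is a weak equivalence. Hence so is $R[L]\to R'[L]$. Every cofibration out of $R$ is a retract under $R$ of a transfinite composite of such cell attachments. As filtered colimits are homotopical, left properness follows. This completes parts (1)–(3).

### Step 5. The Quillen equivalences

All four functors in part (4) are left adjoints. They preserve weak equivalences; for $(-)^\mu$ this follows from Lemma 4(a).

By (2), the functor $(-)^\mu$ sends the generating cofibrations of $\mathcal E_{\rm gl}$ to maps in $I$ with $A=\omega$. The inclusion $\mathcal E^\mu\to\mathcal E_{\rm inj}$ sends $I$ to injections. So both functors are left Quillen. The natural weak equivalence $X^\mu\subset X$ shows that they induce mutually inverse equivalences of homotopy categories.

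The inclusion $\mathcal E^\tau\to\mathcal E^\mu$ sends generating cofibrations into $I$, so it is left Quillen. Thus $(-)^\tau$ preserves fibrations and acyclic fibrations, and it is therefore also right Quillen on commutative monoids.

In either of these two adjunctions, let $X$ be tame and $Y$ fibrant. By Step 2 and Lemma 5, the counit $Y^\tau\to Y$ is a weak equivalence. So a map $X\to Y$ is a weak equivalence if and only if its adjoint $X\to Y^\tau$ is one. Both adjunctions are therefore Quillen equivalences. ∎
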